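\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\FVol}{FVol}

\begin{document}

\title{A short proof of the density of isoperimetric spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brady and Forester computed the top-dimensional Dehn functions of certain
ascending HNN extensions of $\Z^n$, and deduced that $k$-dimensional
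isoperimetric exponents are dense in $[1,\infty)$ when $k\geq 2$. We give a
short proof of their theorems, in all dimensions at once, by comparing a
cellular chain with its translates.
\end{abstract}

\maketitle

\section{Introduction}

The Dehn function of a finitely presented group records how much area is
needed to fill loops of a given length. The exponents $\alpha\geq 1$ for which
$x^\alpha$ is equivalent to a Dehn function form the \emph{isoperimetric
spectrum} $\IP$. Gromov \cite{Gr87} showed that $\IP$ misses the interval
$(1,2)$, and Brady and Bridson \cite{BB} showed that it is dense in
$[2,\infty)$.

Filling $k$-spheres by $(k+1)$-balls leads in the same way to the
$k$-dimensional Dehn function $\delta^{(k)}(x)$ and to a spectrum
$\IP^{(k)}$. Brady, Bridson, Forester and Shankar \cite[Corollary E]{BBFS}
proved that $\IP^{(k)}$ contains every rational number greater than or equal
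to the Euclidean exponent $1+\frac1k$. Brady and Forester \cite{BF} then
showed that for $k\geq2$ there is no gap below this exponent either. Our aim
is to give a simpler proof of their results, which we now state.

For a non-singular $n\times n$ integer matrix $A$, put
\[ G_A \ = \ \langle\, \Z^n,\, t \mid tvt^{-1}=Av \ \ (v\in\Z^n)\,\rangle . \]
Write $\Sigma^iA$ for the block sum of $A$ with the $i\times i$ identity
matrix.

\begin{theorem}[Brady--Forester]\label{thm1}
Suppose the eigenvalues of $A\in M_2(\Z)$ satisfy $\lambda>1>\mu$ and
$\lambda\mu>1$. Then $G_A$ has $\delta^{(2)}(x)\simeq x^{\alpha}$, where
$\alpha=2+\log_\lambda(\mu)$.
\end{theorem}

\begin{theorem}[Brady--Forester]\label{thm2}
With $A$ and $\alpha$ as above and $i\geq 0$, the group $G_{\Sigma^iA}$ has
$\delta^{(i+2)}(x)\simeq x^s$, where
$s=\frac{(i+1)\alpha-i}{i\alpha-(i-1)}$.
\end{theorem}

\begin{corollary}[Brady--Forester]\label{cor}
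For every $k\geq2$, the closure of $\IP^{(k)}$ is $[1,\infty)$.
\end{corollary}

Both theorems are special cases of the next one, which is what we shall prove.

\begin{theorem}\label{main}
Let $n\geq2$, and let $A\in M_n(\Z)$ be diagonalizable over $\R$, with
positive eigenvalues $\lambda_1,\dots,\lambda_n$ and determinant $d\geq2$.
Assume that no $\lambda_j$ equals $d$, and put
\[ m_j=\max(\lambda_j,d), \qquad m=m_1\cdots m_n, \qquad
   s=\frac{\log m}{\log (m/d)}. \]
Then $G_A$ has $\delta^{(n)}(x)\simeq x^s$.
\end{theorem}

\subsection*{Methods}
The upper bound in \cite{BF} comes from studying a least-volume filling by
means of transversality, generalized handle decompositions and three partial
foliations, in order to bound the area of the set along which the filling
folds. That argument is carried out for fillings by arbitrary $3$-manifolds,
so that the product theorems of \cite{BBFS} can supply the higher dimensions.
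We need none of these tools, and we do not consider fillings by other
manifolds.

Instead we regard a filling as an integer-valued function $u$ on a disjoint
union of copies of $\R^n$. If $a$ is the size of its boundary and $\ell(v)$ is
the $L^1$ distance from $u$ to its translate by $v\in\R^n$, then
\[ \ell(v)\leq \abs{v}\,a \qquad\text{and}\qquad
   \ell(Av)\leq d\,\ell(v)+2a. \]
The second inequality is the main point of the paper. Together they show that
$\ell$ is at most a constant times $d^La$ on a box $R_L$ of volume $m^L$. On
the other hand, most translations in a sufficiently large box move $u$ almost
off its own support. Comparing these facts gives the upper bound.

The same box gives the lower bound. As in \cite{BF}, we erect two prisms on it
and join them along their bases. We do not approximate the result by a
subcomplex. It is a convex polytope, so radial projection pushes its boundary
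into the $n$-skeleton with bounded multiplicity.

Much of this is borrowed. The model space, the doubled prisms for $n=2$, and
the matrices of Section~\ref{density} are from \cite{BF}, although no result
of that paper is assumed. Averaging over translates is the method of Coulhon
and Saloff-Coste \cite{CSC}, also known as Varopoulos transport. Mukherjee
\cite{Mu} applied it to the $2$-dimensional Dehn functions of lattices in Nil
and Sol, and Kielak and Kropholler \cite{KK} used a related F{\o}lner argument
for top-dimensional chains of Poincar\'e duality groups. The passage from
balls to chains (Lemma~\ref{hurewicz}) is well known; see
\cite[Appendix~2]{Gr83}, \cite{Wh} and the introduction of \cite{ABDY}. Radial
projection is the device of Federer and Fleming \cite{FF}, and we make maps
admissible as in \cite[Lemma~2.3]{BBFS}.

\section{Preliminaries}

\subsection*{Dehn functions}
We use the definitions of \cite{BBFS,BF}. Let $Y$ be a CW complex and $W$ a
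compact $k$-manifold. A map $f\colon W\to Y^{(k)}$ is \emph{admissible} if the
preimage of each open $k$-cell is a disjoint union of open balls, each carried
homeomorphically onto the cell. The total number of these balls is $\Vol(f)$.

Now let $Y$ be the universal cover of a finite aspherical complex with
fundamental group $G$. For admissible $f\colon S^n\to Y$, let $\FVol(f)$ be
the least volume of an admissible extension $B^{n+1}\to Y$, and set
\[ \delta^{(n)}(x) \ = \ \sup\{\,\FVol(f) \mid f\colon S^n\to Y
   \text{ admissible},\ \Vol(f)\leq x\,\}. \]
For functions $F$ and $H$, write $F\preceq H$ if $F(x)\leq CH(Cx)+Cx$ for some
$C>0$ and all $x\geq0$, and write $F\simeq H$ if $F\preceq H\preceq F$. Up to
$\simeq$, the function $\delta^{(n)}$ depends only on $G$ \cite{AWP}.

\subsection*{Balls and chains}
Suppose that $\dim Y=n+1$. For an integral cellular chain $u$, let $\norm{u}$
be the sum of the absolute values of its coefficients. Maps
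$f\colon S^n\to Y^{(n)}$ and $g\colon(B^{n+1},S^n)\to(Y,Y^{(n)})$ determine
chains $[f]\in C_n(Y)$ and $[g]\in C_{n+1}(Y)=H_{n+1}(Y,Y^{(n)})$, with
$\partial[g]=[g|_{S^n}]$. If a map is admissible, each of its balls
contributes $\pm1$ to one coefficient, so the norm of its chain is at most its
volume.

Since $Y$ is contractible and has no $(n+2)$-cells, $\partial$ is injective on
$C_{n+1}(Y)$. Hence there is exactly one chain $u_f$ with $\partial u_f=[f]$,
and it depends only on the homotopy class of $f$ in $Y^{(n)}$.

\begin{lemma}\label{hurewicz}
If $n\geq2$ and $f\colon S^n\to Y$ is admissible, then
$\FVol(f)=\norm{u_f}$.
\end{lemma}

\begin{proof}
Every admissible extension of $f$ has chain $u_f$, so
$\FVol(f)\geq\norm{u_f}$.

Conversely, write $u_f$ as a sum of $\norm{u_f}$ oriented cells. Join their
characteristic maps to a basepoint on $f$ by paths in $Y^{(n)}$, and add them
as elements of $\pi_{n+1}(Y,Y^{(n)})$. The result is an admissible map $g$ of
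volume $\norm{u_f}$ with $[g]=u_f$. The pair $(Y,Y^{(n)})$ is $n$-connected
and $Y^{(n)}$ is simply connected, so the Hurewicz map
$\pi_{n+1}(Y,Y^{(n)})\to H_{n+1}(Y,Y^{(n)})$ is an isomorphism
\cite[Section~4.2]{Ha}. Thus $g$ is homotopic, as a map of pairs, to an
extension of $f$. In particular $g|_{S^n}$ is homotopic to $f$ in $Y^{(n)}$.
Attaching this homotopy to $g$ as a collar gives an extension of $f$ and adds
no volume.
\end{proof}

\section{The model space}

In this section and the next two, $A$ is as in Theorem~\ref{main}. Note that
$m\geq d^n>d$, and that $(m/d)^s=m$.

\subsection*{Slabs}
Let $X$ be the quotient of $(\R^n/\Z^n)\times[0,1]$ by $(p,0)\sim(Ap,1)$, so
that $\pi_1X=G_A$. The universal cover $\Xt$ is a union of \emph{slabs}
$\R^n\times[0,1]$, one for each edge of the Bass--Serre tree of $G_A$. On each
slab fix coordinates lifting those of $(\R^n/\Z^n)\times[0,1]$. The bottom of
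a slab $e'$ is glued to the top of exactly one slab $e$ by a map
\[ \phi_{e'}(p) \ = \ Ap+c_{e'}, \qquad c_{e'}\in\Z^n. \]
We call $e'$ a \emph{child} of $e$. Every slab has $[\Z^n:A\Z^n]=d$ children.
The gluing maps are homeomorphisms, so $\Xt$ is homeomorphic to the product of
$\R^n$ with the tree, and is contractible.

\subsection*{Cell structure}
The hyperplanes $p_j=k$, for $k\in\Z$, divide $\R^n$ into \emph{unit cubes}.
The \emph{vertical} open cells in a slab are the sets $F\times(0,1)$, where
$F$ is an open face, of any dimension, of a unit cube. The top of each slab is
divided into \emph{horizontal} cells by the same hyperplanes together with all
integer translates of their images under $A$. This family of hyperplanes is
locally finite and $\Z^n$-invariant, so we obtain a cell structure on $\Xt$
lifting a finite one on $X$.

Every closed cell is a convex polytope. The closed $(n+1)$-cells, which we
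call \emph{tiles}, are the products of unit cubes with $[0,1]$. They form a
single $G_A$-orbit. Let $N$ be the number of $n$-cells in the boundary of a
tile.

\subsection*{Boxes}
Choose eigenvectors $\xi_1,\dots,\xi_n$ for $\lambda_1,\dots,\lambda_n$ that
span a parallelepiped of volume $1$. A \emph{box with sides}
$b_1,\dots,b_n\geq0$ is a translate of
$\{\sum_j t_jb_j\xi_j \mid 0\leq t_j\leq1\}$; its volume is $b_1\cdots b_n$.
For integers $L\geq1$ define
\[ R_L \ = \ \Bigl\{\,\sum_j t_j\,m_j^L\,\xi_j \ \Big|\ 0\leq t_j\leq1\,\Bigr\},
\]
a box of volume $m^L$. In the setting of Theorem~\ref{thm1} its sides are
$\lambda^L$ and $d^L$.

\section{The upper bound}

Let $u$ be a non-zero $(n+1)$-chain in $\Xt$, and put $a=\norm{\partial u}$.
We shall bound $\norm{u}$ by a constant times $a^s$.

\subsection*{Chains as functions}
Orient each tile by the coordinates of its slab. The coefficients of $u$ in a
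slab $e$ define a function $u_e\colon\R^n\to\Z$ that is constant on each open
unit cube. Thus $u=(u_e)$ is a function on a disjoint union of copies of
$\R^n$, one for each slab, and $\norm{u}$ is its $L^1$ norm. We write
$\norm{\cdot}$ for the $L^1$ norm of any function on this space.

For such functions $h$, define \emph{translation} by $v\in\R^n$ and
\emph{descent} by
\[ (T_vh)_e(p)=h_e(p+v), \qquad
   (Dh)_e(p)=\sum_{e'\text{ a child of }e}
   h_{e'}\bigl(\phi_{e'}^{-1}(p)\bigr). \]
Each $T_v$ is an isometry. Every slab is the child of exactly one slab, and
each $\phi_{e'}$ has linear part $A$, of determinant $d$. Therefore
\begin{equation}\label{operators}
\norm{Dh}\leq d\,\norm{h} \qquad\text{and}\qquad T_{Av}D=DT_v.
\end{equation}

Put $\ell(v)=\norm{u-T_vu}$. By the triangle inequality,
$\ell(v+v')\leq\ell(v)+\ell(v')$. Let $\abs{v}$ denote the sum of the absolute
values of the coordinates of $v$.

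\begin{lemma}\label{key}
For all $v\in\R^n$ we have
\begin{itemize}
\item[(a)] $\ell(v)\leq\abs{v}\,a$,
\item[(b)] $\ell(Av)\leq d\,\ell(v)+2a$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The coefficient of $\partial u$ on a vertical $n$-cell is, up to sign, the
jump of $u_e$ between the two adjacent unit cubes. Suppose $v$ is parallel to
a coordinate axis and $\abs{v}\leq1$. Then $\ell(v)$ is $\abs{v}$ times the
sum of the absolute values of the jumps in that direction, so it is at most
$\abs{v}\,a$. The general case follows by subadditivity.

(b) A horizontal $n$-cell in the top of $e$ lies in one tile of $e$ and in one
tile of each child of $e$. The gluing maps preserve orientation, so the
coefficient of $\partial u$ on this cell is, up to sign, the constant value of
$(u-Du)_e$ there. The cell lies in a unit cube and so has measure at most $1$.
Hence $\norm{u-Du}\leq a$. Now \eqref{operators} gives
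\begin{align*}
\ell(Av) \ &\leq \ \norm{u-Du}+\norm{Du-T_{Av}Du}+\norm{T_{Av}(Du-u)}\\
&\leq \ \norm{D(u-T_vu)}+2a \ \leq \ d\,\ell(v)+2a. \qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{box}
Let $C_0=\sum_j(\abs{\xi_j}+2)$. Then $\ell(v)\leq C_0\,d^La$ for all
$v\in R_L$.
\end{lemma}

\begin{proof}
Since $d\geq2$, Lemma~\ref{key}(b) implies
$\ell(Av)+2a\leq d\,(\ell(v)+2a)$. By induction and Lemma~\ref{key}(a),
\[ \ell(A^Lv) \ \leq \ (\abs{v}+2)\,d^La, \qquad\text{and also}\qquad
   \ell(d^Lv) \ \leq \ \abs{v}\,d^La. \]
For $0\leq t\leq 1$, the vector $t\,m_j^L\xi_j$ equals either $A^L(t\xi_j)$ or
$d^L(t\xi_j)$. In both cases $\ell(t\,m_j^L\xi_j)\leq(\abs{\xi_j}+2)\,d^La$.
Sum over $j$.
\end{proof}

\subsection*{The bound}
Choose $L\geq1$ with $m^{L-1}<2\norm{u}\leq m^L$. Because $u$ takes integer
values, its support has measure at most $\norm{u}$, which is at most half the
volume of $R_L$. So for each $e$ and $p$, we have $u_e(p+v)=0$ for at least
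half of the vectors $v\in R_L$. Averaging over $R_L$ and using
Lemma~\ref{box}, we obtain
\[ C_0\,d^La \ \geq \ \frac{1}{m^L}\sum_e\int_{\R^n}\int_{R_L}
   \abs{u_e(p)-u_e(p+v)}\,dv\,dp \ \geq \ \frac{\norm{u}}{2}
   \ > \ \frac{m^{L-1}}{4}. \]
Thus $(m/d)^L\leq4C_0ma$, and
\[ \norm{u} \ \leq \ m^L \ = \ (m/d)^{Ls} \ \leq \
   \bigl(4C_0m\,\norm{\partial u}\bigr)^s. \]
If $f\colon S^n\to\Xt$ is admissible, then
$\norm{\partial u_f}=\norm{[f]}\leq\Vol(f)$. By Lemma~\ref{hurewicz},
\begin{equation}\label{upper}
\delta^{(n)}(x) \ \leq \ (4C_0m\,x)^s.
\end{equation}

\section{The lower bound}

Choose two distinct children $e_1^+$, $e_1^-$ of a slab $e_0$, and then
inductively a child $e_{i+1}^\pm$ of $e_i^\pm$. The slabs $e_i^\pm$, for
$i\geq1$, form a subcomplex $M\subset\Xt$. Use the gluing maps to carry the
$\R^n$ coordinates of $e_0$ to all of these slabs. This identifies $M$ with
$\R^{n+1}$, in such a way that
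\[ e_i^+=\R^n\times[i-1,\,i], \qquad e_i^-=\R^n\times[-i,\,1-i]. \]
The point with coordinate $p$ in $e_i^\pm$ has $\R^n$ coordinate $A^ip+c$ in
$M$, where $c$ depends only on the slab. In particular the cells of $M$ are
convex polytopes in $\R^{n+1}$.

\subsection*{Spheres from convex polytopes}
Let $\sigma$ be a convex polytope, and let $\sigma'$ be a smaller copy of it,
obtained by contracting toward an interior point $o$. The \emph{blow-up} of
$\sigma'$ is the map $\sigma\to\sigma$ that dilates $\sigma'$ onto $\sigma$
and projects the rest radially from $o$ to $\partial\sigma$. It fixes
$\partial\sigma$, and is homotopic to the identity rel $\partial\sigma$.

\begin{lemma}\label{convex}
Let $K\subset M$ be a compact convex polytope of dimension $n+1$. Suppose that
exactly $V$ tiles of $M$ meet the interior of $K$, and that $P$ of these also
meet $\partial K$. Then there is an admissible map $f\colon S^n\to\Xt$ with
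$\Vol(f)\leq NP$ and $\FVol(f)=V$.
\end{lemma}

\begin{proof}
The $V$ tiles cover $K$. In each such tile $\sigma$, choose a small copy
$\sigma'$, centered at a point $o_\sigma$ and lying in the interior of $K$.
The blow-ups of these copies define a map
$g\colon(K,\partial K)\to(M,M^{(n)})$. It is admissible and covers each of the
$V$ tiles exactly once, so $\norm{[g]}=V$.

It remains to make $g|_{\partial K}$ admissible. Since $K$ is convex, each ray
from $o_\sigma$ meets $\partial K$ only once. Hence $g$ is injective on
$\sigma\cap\partial K$. Triangulate $\partial K$ so that every simplex lies in
the cone from some $o_\sigma$ over an $n$-cell $\tau\subset\partial\sigma$.
Then $g$ carries that simplex homeomorphically onto a simplex in $\tau$.

In the interior of each $n$-cell $\tau$ of $M$, choose a small copy $\tau'$
that misses the images of all simplices of dimension less than $n$. The image
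of an $n$-simplex then either contains $\tau'$ or misses it. So the preimage
of $\tau'$ in $\partial K$ is a disjoint union of balls, each mapped
homeomorphically onto $\tau'$. By injectivity, there is at most one ball for
each of the $P$ tiles that has $\tau$ in its boundary.

Let $f$ be $g|_{\partial K}$ followed by the blow-ups of all the $\tau'$. Then
$f$ is admissible and $\Vol(f)\leq NP$. It is homotopic to $g|_{\partial K}$
in $M^{(n)}$, so $u_f=[g]$, and Lemma~\ref{hurewicz} gives $\FVol(f)=V$.
\end{proof}

\subsection*{Counting tiles}

\begin{lemma}\label{count}
There is a constant $C_1$ such that, for all $L\geq1$, the polytope
$K=R_L\times[-L,L]$ has $V\geq m^L/d$ and $P\leq C_1(m/d)^L$.
\end{lemma}

\begin{proof}
Only tiles in the slabs $e_i^\pm$ with $1\leq i\leq L$ meet the interior of
$K$. In the coordinates of $e_i^\pm$, the set $R_L$ is a box with sides
$b_j=m_j^L/\lambda_j^i$ and volume $m^L/d^i$. Taking $i=1$ shows that
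$V\geq m^L/d$.

Choose $w$ so that a unit cube fits in a box with all sides $w$. The unit
cubes meeting any given box lie in the box whose sides are longer by $2w$, so
their number is at most the volume of the latter. Put $\kappa=(1+2w)^n$. Our
boxes have all $b_j\geq1$, since $i\leq L$ and $m_j\geq\max(\lambda_j,1)$.
Hence the box in $e_i^\pm$ meets at most $\kappa\,m^L/d^i$ unit cubes, and
each of its two faces transverse to $\xi_j$ meets at most
\[ \kappa\,\frac{m^L}{d^i\,b_j} \ = \
   \kappa\,(m/m_j)^L(\lambda_j/d)^i \]
unit cubes. Use the first estimate, with $i=L$, for the two ends
$R_L\times\{\pm L\}$ of $K$, and the second for the rest of $\partial K$. This
gives
\[ P \ \leq \ 2\kappa\,(m/d)^L \ + \ 4\kappa\sum_{j=1}^n\,(m/m_j)^L
   \sum_{i=1}^L(\lambda_j/d)^i. \]
The inner sum is geometric. It is bounded if $\lambda_j<d$, and is at most a
constant times its last term if $\lambda_j>d$. In both cases it is at most a
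constant times $(m_j/d)^L$, and the lemma follows.
\end{proof}

\subsection*{The bound}
Put $C_2=NC_1$. By Lemmas \ref{convex} and \ref{count}, we have
$\delta^{(n)}(x)\geq m^L/d$ whenever $L\geq1$ and $x\geq C_2(m/d)^L$. Given
$x\geq C_2m/d$, take the largest such $L$. Then
$(x/C_2)^s<(m/d)^{(L+1)s}=m^{L+1}$, and so
\begin{equation}\label{lower}
\delta^{(n)}(x) \ \geq \ \frac{(x/C_2)^s}{md}.
\end{equation}
Inequalities \eqref{upper} and \eqref{lower} prove Theorem~\ref{main}.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

Let $A$ be as in Theorem~\ref{thm1}. Its determinant $d=\lambda\mu$ is an
integer, and $0<\mu<1<d<\lambda$. The matrix $\Sigma^iA$ is diagonalizable
over $\R$, with determinant $d$ and eigenvalues $\lambda,\mu,1,\dots,1$. So
Theorem~\ref{main} applies, with $n=i+2$ and $m=\lambda d^{\,i+1}$. Put
$\beta=\log_\lambda(d)=\alpha-1$. Then
\begin{equation}\label{exponent}
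s \ = \ \frac{\log(\lambda d^{\,i+1})}{\log(\lambda d^{\,i})}
  \ = \ \frac{1+(i+1)\beta}{1+i\beta}
  \ = \ \frac{(i+1)\alpha-i}{i\alpha-(i-1)}.
\end{equation}
This is Theorem~\ref{thm2}, and the case $i=0$ is Theorem~\ref{thm1}. \qed

\section{Density of exponents}\label{density}

\begin{proposition}\label{dense}
As $A$ ranges over the matrices of Theorem~\ref{thm1}, the numbers
$\beta=\log_\lambda(d)$ form a dense subset of $(0,1)$.
\end{proposition}

\begin{proof}
Fix $\theta\in(0,1)$. For a large integer $t$ put
$d=\lfloor t^\theta\rfloor$, so that $2\leq d\leq t-2$. The matrix
$\left(\begin{smallmatrix}t&-d\\1&0\end{smallmatrix}\right)$ has determinant
$d$ and characteristic polynomial $x^2-tx+d$. This polynomial is positive at
$0$ and $t$, and negative at $1$ and $t-1$. Hence $0<\mu<1$ and
$t-1<\lambda<t$. Thus Theorem~\ref{thm1} applies to this matrix, and
$\log_\lambda(d)\to\theta$ as $t\to\infty$.
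\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $i=k-2$. As a function of $\beta$, the exponent \eqref{exponent} is a
homeomorphism from $(0,1)$ onto $(1,\,1+\frac1{k-1})$. By Theorem~\ref{thm2}
and Proposition~\ref{dense}, $\IP^{(k)}$ is dense in this interval. As in
\cite{BF}, the remaining range is covered by the earlier result
\cite[Corollary~E]{BBFS} that $\IP^{(k)}$ contains all rational numbers in
$[1+\frac1k,\infty)$.
\end{proof}

\end{document}
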